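\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pool}{\mathit{Pool}}
\newcommand{\Panel}{\mathit{Panel}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of End-to-End Fairness in\\ Sampling for Sortition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A citizens' panel is chosen by lot, but only among those who volunteer, and some people are much more likely to volunteer than others. Flanigan, G\"olz, Gupta, and Procaccia showed that this bias can be undone: an efficient algorithm gives every citizen nearly her fair chance of a seat, and all of its panels meet demographic quotas. Their proof combines three concentration arguments with a rounding theorem based on semidefinite programming. We give a short, self-contained proof of their theorem, with the same hypotheses and the same quotas. It consists of one second-moment estimate and one induction, and it needs only Markov's inequality and elementary linear algebra.
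\end{abstract}

\section{Introduction}

How much mathematics does it take to show that a lottery for public office is fair? If $k$ seats are filled uniformly at random from $n$ citizens, it takes almost none, since everyone is chosen with probability $k/n$. Selection by lot, or \emph{sortition}, is harder to justify once citizens may decline. The organizers then have to draw the panel from a \emph{pool} of volunteers, which can look very different from the population.

Flanigan, G\"olz, Gupta, and Procaccia~\cite{FGGP20} proved that fairness can be recovered if enough invitations are sent. Their algorithm selects each volunteer with probability inversely proportional to her probability of volunteering. Every citizen then reaches the panel with probability at least $(1-o(1))\,k/n$, and every protected group receives close to its proportional number of seats on each panel produced.

The analysis is considerably longer than this description suggests. To show that the pool is usually suitable, Flanigan et al.\ prove four auxiliary lemmas. These apply Chernoff bounds separately to the total weight of the pool, to the number of invitations reaching each group (through negative association), and to the weight of each group given the invitations. To draw the panel, they design a deterministic iterative rounding procedure and randomize it with a theorem of Bansal~\cite{Bansal}, whose algorithm solves a sequence of semidefinite programs. They also give a randomization by linear programming duality and column generation, which has no polynomial bound on its running time.

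\subsection{Our Techniques and Results}

We reprove the main theorem of~\cite{FGGP20}, with all three of its guarantees.
\begin{itemize}
\item[--] \emph{End-to-End Fairness.} We measure the volunteers' weights in panel seats and analyze invitation and response together. In these units, the two hypotheses of the theorem say that each person weighs much less than a seat and that each group deserves at least a seat. One second-moment estimate then replaces all three concentration arguments. We never need to control how many invitations a group receives.
\item[--] \emph{Deterministic Quota Satisfaction.} We construct the lottery directly, by induction on the number of fractional selection probabilities. A group with many fractional members inherits its quota from the induction hypothesis. A group with few of them meets its quota under \emph{any} lottery with the right marginals. There is no deterministic procedure to randomize afterwards, and no list of discarded constraints to maintain.
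\item[--] \emph{Computational Efficiency.} The induction is itself the algorithm. It solves at most one linear system and tosses at most one coin per volunteer.
\end{itemize}
The marginals, the notion of a good pool, and the short calculation that combines the two lemmas below are those of~\cite{FGGP20}. Our contribution is the simpler proof of the two lemmas, which is where the work lies.

\subsection{Related Work}

Our tools are classical ones from \emph{survey sampling} and \emph{discrepancy theory}, applied to a question in \emph{social choice}.

In survey sampling, our group weights are known, up to scaling, as Horvitz--Thompson estimators~\cite{HT52}, and it is standard to analyze them through pairwise inclusion probabilities. Our rounding step moves to one of the two ends of a line segment, with probabilities that preserve the mean. This is the step of the cube method of Deville and Till\'e~\cite{DT04}. It also underlies dependent rounding~\cite{Srinivasan01}, where it has been combined with the gradual relaxation of constraints~\cite{KMPS09}.

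From discrepancy theory we take the counting argument of Beck and Fiala~\cite{BF81}, in essentially the form in which Flanigan et al.\ adapted it to a fixed panel size. Doerr~\cite{Doerr07} extends Beck--Fiala rounding to disjoint cardinality constraints at the cost of a factor of two in the error, and Cembrano, Moraga, and Verdugo~\cite{CMV25} give a related rounding theorem for groups along several dimensions. Bansal~\cite{Bansal} observes that mean-zero steps preserve both the marginals and the guarantees of iterative rounding. His semidefinite programs serve to obtain concentration as well, which the present theorem does not need. The recent proofs of the Koml\'os conjecture~\cite{GFL26,KL26} improve the order of the Beck--Fiala bound; we do not use them.

In social choice, much of the later work on sortition takes the pool and the quotas as given and optimizes the lottery for fairness~\cite{FGGHP21}, robustness to manipulation~\cite{BF24}, or entropy~\cite{AG26}. The only earlier proof of the end-to-end theorem that we know of is the original one.

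\section{Model}

We work in the model of~\cite{FGGP20} and keep its notation.

\medskip\noindent\textbf{Agents.}
The population is a set $N$ of $n$ agents. Each \emph{feature} $f$ in a finite set $F$ assigns a value $f(j)\in V_f$ to every agent $j$. A feature-value pair $f,v$ defines the \emph{group} $\{j\in N : f(j)=v\}$, whose size is $n_{f,v}$. There are $M:=\sum_{f\in F}|V_f|$ groups, and each agent belongs to $|F|$ of them. The \emph{share} of a set $G\subseteq N$ in a panel of size $k$ is
\[ s_G := k\,|G|/n. \]
For a vector $x$ indexed by agents, we write $x(G):=\sum_{j\in G}x_j$, where missing coordinates count as zero.

\medskip\noindent\textbf{Panel Selection Process.}
In \textbf{STEP 1}, a uniformly random set of $r$ agents is invited. In \textbf{STEP 2}, each invited agent $j$ independently accepts with her \emph{participation probability} $q_j>0$, and those who accept form the set $\Pool$. In \textbf{STEP 3}, an algorithm sees the features and participation probabilities of the pool members, and either fails or returns a set $\Panel\subseteq\Pool$ of size $k$. Put
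\[ q^*:=\min_{j\in N}q_j, \qquad \alpha:=q^*r/k, \qquad \eps:=\alpha^{-.49}. \]
As in~\cite{FGGP20}, limits are taken as $n\to\infty$ with the feature-value pairs fixed, while $k$, $r$, and the $q_j$ may depend on $n$ in any way. Since the theorem concerns $\alpha\to\infty$, we assume throughout that $\alpha\ge2$. In particular, $n\ge r\ge2$ and $\eps<1$.

\section{Sampling Algorithm}\label{sec:algorithm}

The algorithm first assigns a marginal selection probability to each pool member. It fails unless the pool is \emph{good}, in the sense defined below. On a good pool, it rounds the marginals to a panel. The following is Theorem~1 of~\cite{FGGP20}.

\begin{theorem}\label{thm:main}
Let $\alpha\to\infty$, and let $n_{f,v}\ge n/k$ for every pair $f,v$. Draw the panel as in Lemma~\ref{lem:round} when the pool is good, and return no panel otherwise. Then, uniformly over $i\in N$,
\[ \PP[i\in\Panel]\ge(1-o(1))\,k/n. \]
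On every panel returned, the number of members with value $v$ of feature $f$ lies between
\[ \ell_{f,v}:=(1-\alpha^{-.49})\,k\,n_{f,v}/n-|F| \quad\text{and}\quad u_{f,v}:=(1+\alpha^{-.49})\,k\,n_{f,v}/n+|F|. \]
\end{theorem}

We state one lemma for each part of the algorithm. The complete proofs are in Appendix~\ref{app:proofs}.

\subsection{Algorithm Part I: Assignment of Marginals}

Let $a_j:=1/q_j$. A member $j$ of a nonempty pool $P$ is assigned the marginal
\[ \pi_j:=k\,a_j/a(P), \]
so that $\pi(P)=k$. We leave the dependence of $\pi$ on $P$ implicit.

\medskip\noindent\textbf{Definition of Good Pools.}
As in~\cite{FGGP20}, a nonempty pool $P$ is \emph{good} if
\begin{align}
\pi_j&\le1 &&\text{for all } j\in P, \label{eq:good1}\\
|\pi(G)-s_G|&\le\eps\,s_G &&\text{for all groups } G, \label{eq:good2}\\
a(P)&\le r/(1-\eps). \label{eq:good3}
\end{align}

\begin{lemma}\label{lem:good}
If $n_{f,v}\ge n/k$ for every pair $f,v$, then every agent $i$ satisfies
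\[ \PP[\Pool\text{ is not good}\mid i\in\Pool]\le\frac{18\,(M+1)}{\alpha\,\eps^2}=18\,(M+1)\,\alpha^{-.02}. \]
\end{lemma}

The idea is to give pool member $j$ a weight of $k\,a_j/r$ seats. These weights are at most $1/\alpha$, and no two are positively correlated. A set that deserves at least one seat therefore receives its share of weight up to a relative error of order $\alpha^{-1/2}$, which is of smaller order than $\eps$.

\subsection{Algorithm Part II: Rounding of Marginals}

By~\eqref{eq:good1}, the next lemma applies to the marginals $x=\pi$ of any good pool.

\begin{lemma}\label{lem:round}
Given $P\subseteq N$ and $x\in[0,1]^P$ with $x(P)=k$, one can draw in polynomial time\footnote{For the running time, inputs are rational and the algorithm may toss coins of rational bias.} a random set $\Panel\subseteq P$ such that
\begin{enumerate}
\item[(a)] $\PP[j\in\Panel]=x_j$ for all $j\in P$,
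\item[(b)] $|\Panel|=k$ in every outcome, and
\item[(c)] $\bigl|\,|\Panel\cap G|-x(G)\bigr|\le|F|$ for all groups $G$ in every outcome.
\end{enumerate}
\end{lemma}

We prove it by writing $x$ as a mixture of two vectors with fewer fractional coordinates. Both have total $k$, and both agree with $x$ on the total of each group that has more than $|F|$ fractional members. The proof of Theorem~\ref{thm:main} uses only properties (a)--(c), so it also covers the two rounding procedures of~\cite{FGGP20}.

\section{Discussion}\label{sec:discussion}

The short proof makes it easy to see what the theorem depends on. The exponent $.49$ plays no special role: the argument works unchanged for any tolerance $\eps\to0$ with $\alpha\eps^2\to\infty$. Full independence of the responses is not needed either. We only ever consider agent $i$ and two others at a time, so it suffices that the agents' decisions whether to accept are three-wise independent and independent of the invitations.

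A second moment gives a weaker tail bound than the Chernoff inequalities used in~\cite{FGGP20}. This makes no difference to Theorem~\ref{thm:main}, which asserts no rate of convergence. For readers who want a rate, Appendix~\ref{app:rate} recovers an exponentially small failure probability in one further paragraph, so that the $o(1)$ term is $O(\alpha^{-.49})$.

\section*{Broader Impact}

A public lottery is easier to audit when its algorithm and its proof are short. The guarantees still depend on knowing the participation probabilities, and our constants are not meant to certify panels of practical size.

\appendix

\section{Supplementary Material for Section~\ref{sec:algorithm}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:good}}\label{app:good}

\begin{proof}
Condition throughout on $i\in\Pool$. The other invitations then go to a uniformly random $(r-1)$-subset of $N\setminus\{i\}$, so each $j\ne i$ is invited with probability $p:=\frac{r-1}{n-1}\in\bigl[\frac{r-1}{n},\frac rn\bigr]$. Define the weights
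\[ w_j:=\frac{k}{r\,q_j}\,\mathbf 1\{j\in\Pool\}\in[0,1/\alpha]. \]
The weight $w_i$ is a constant in $[k/n,1/\alpha]$. For distinct agents $j,l\ne i$, the participation probabilities cancel:
\[ \EE[w_j]=\frac kr\,p\in\Bigl[\frac kn-\frac{k}{rn},\ \frac kn\Bigr], \qquad \EE[w_jw_l]=\Bigl(\frac kr\Bigr)^2p\,\frac{r-2}{n-2}\le\EE[w_j]\,\EE[w_l]. \]

Let $G$ be a group or $N$ itself, so that $s_G\ge1$. In the sum $\EE[w(G)]-s_G=\sum_{j\in G}(\EE[w_j]-k/n)$, agent $i$ contributes between $0$ and $1/\alpha$, and all others together contribute between $-k/r$ and $0$. As $k/r\le1/\alpha$, we get $|\EE[w(G)]-s_G|\le1/\alpha$. Moreover, no covariance between distinct agents is positive, and $\operatorname{Var}(w_j)\le\EE[w_j]/\alpha\le k/(\alpha n)$ for $j\ne i$. Hence $\operatorname{Var}(w(G))\le s_G/\alpha$, and
\[ \EE\bigl[(w(G)-s_G)^2\bigr]\le\frac{s_G}{\alpha}+\frac1{\alpha^2}\le\frac{2\,s_G^2}{\alpha}. \]
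Set $\delta:=\eps/3\le1/3$. By Markov's inequality and a union bound,
\begin{equation}\label{eq:close}
|w(G)-s_G|\le\delta\,s_G\qquad\text{for all groups $G$ and for $G=N$,}
\end{equation}
except with probability at most $2(M+1)/(\alpha\delta^2)=18(M+1)/(\alpha\eps^2)$.

It remains to check that a pool $P$ satisfying~\eqref{eq:close} is good. We have $a(P)/r=w(N)/k\in[1-\delta,1+\delta]$. Thus $P$ is nonempty, and \eqref{eq:good3} holds because $1+\delta\le1/(1-\eps)$. Next, $\pi_j=w_j\,k/w(N)\le3/(2\alpha)\le1$, which is~\eqref{eq:good1}. Finally, $\pi(G)/s_G$ is the quotient of $w(G)/s_G$ and $w(N)/k$. Both lie in $[1-\delta,1+\delta]$, so the quotient is within $2\delta/(1-\delta)\le\eps$ of $1$, which is~\eqref{eq:good2}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}

\begin{proof}
Write $d:=|F|$. We induct on the size $m$ of $A:=\{j\in P:0<x_j<1\}$. If $m=0$, return $\{j:x_j=1\}$. Otherwise $m\ge2$, because $x(P)$ is an integer. Call a group \emph{crowded} if it has more than $d$ members in $A$.

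There is a nonzero vector $y$, supported on $A$, such that
\begin{equation}\label{eq:direction}
y(A)=0\qquad\text{and}\qquad y(G)=0\quad\text{for every crowded group }G.
\end{equation}
Indeed, if $m\le d+1$, then every crowded group contains $A$, so we may put $+1$ and $-1$ on any two members of $A$. If $m>d+1$, we count. Each agent is in $d$ groups, so at most $dm/(d+1)$ groups are crowded. Then \eqref{eq:direction} consists of at most $1+dm/(d+1)<m$ homogeneous equations in $m$ unknowns, and it has a nonzero solution.

The line through $x$ in direction $y$ meets $[0,1]^P$ in a segment with endpoints $x^+=x+t^+y$ and $x^-=x-t^-y$, where $t^+,t^->0$. Each endpoint has total $k$ and fewer than $m$ fractional coordinates. Choose $x^+$ with probability $t^-/(t^++t^-)$ and $x^-$ otherwise, and draw the panel for the chosen vector by induction.

The chosen vector has mean $x$, which gives~(a), and (b) is inherited. For a crowded group, $x^+(G)=x^-(G)=x(G)$, so (c) is inherited too. For any other group, (a) forces $\mathbf 1\{j\in\Panel\}=x_j$ for all $j\in P\setminus A$, so the error in (c) is at most $|G\cap A|\le d$.

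For the running time, there are at most $|P|$ rounds. The system~\eqref{eq:direction} has $0/1$ coefficients, so Gaussian elimination finds in polynomial time an integer solution $y$ whose bit length is polynomial in $|P|$. A round multiplies the common denominator of $x$ by $|y_j|$, where $j$ is a coordinate that reaches $0$ or $1$. All numbers therefore keep polynomial bit length.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Adding the errors in \eqref{eq:good2} and Lemma~\ref{lem:round}(c) gives the quotas. Agent $i$ joins the pool with probability $q_i\,r/n$. From a good pool containing her, she is selected with probability $\pi_i\ge(1-\eps)\,k/(q_i\,r)$, by Lemma~\ref{lem:round}(a) and~\eqref{eq:good3}. With Lemma~\ref{lem:good}, we conclude that
\begin{align*}
\PP[i\in\Panel]&\ge\frac{q_i\,r}{n}\cdot\PP[\Pool\text{ is good}\mid i\in\Pool]\cdot\frac{(1-\eps)\,k}{q_i\,r}\\
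&\ge\bigl(1-18\,(M+1)\,\alpha^{-.02}\bigr)\bigl(1-\alpha^{-.49}\bigr)\,\frac kn=(1-o(1))\,\frac kn.\qedhere
\end{align*}
\end{proof}

\section{Supplementary Material for Section~\ref{sec:discussion}}\label{app:rate}

This appendix is not needed for Theorem~\ref{thm:main}. We show that, when $\alpha\eps\ge6$, the bound in Lemma~\ref{lem:good} can be replaced by $2(M+1)\exp(-\alpha\eps^2/144)$. Following Hoeffding~\cite{Hoeffding63}, we compare with sampling with replacement. The comparison we need is Maclaurin's inequality~\cite{HLP}: given finitely many positive numbers, the average of their products over all $h$-element subsets is at most the $h$th power of their mean.

Keep the conditioning and notation of Appendix~\ref{app:good}. Let $Z:=w(G\setminus\{i\})$ and $\mu:=\EE[Z]\le s_G$, and fix $|\lambda|\le\alpha$. For $j\ne i$, put $b_j:=\EE[e^{\lambda w_j}\mid j\text{ is invited}]$ if $j\in G$, and $b_j:=1$ otherwise. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $b_j-1\le(\lambda+\lambda^2/\alpha)\,k/r$ for $j\in G\setminus\{i\}$. Maclaurin's inequality and $z\le e^{z-1}$ give
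\[ \EE[e^{\lambda Z}]\le\Bigl(\frac1{n-1}\sum_{j\ne i}b_j\Bigr)^{r-1}\le\exp\Bigl(p\sum_{j\ne i}(b_j-1)\Bigr)\le\exp\bigl(\lambda\mu+\lambda^2s_G/\alpha\bigr). \]
Markov's inequality with $\lambda=\pm\alpha\eps/12$ now yields
\[ \PP\bigl[\,|Z-\mu|>\eps\,s_G/6\,\bigr]\le2\exp(-\alpha\eps^2s_G/144)\le2\exp(-\alpha\eps^2/144). \]
Finally, $Z-\mu=w(G)-\EE[w(G)]$ and $|\EE[w(G)]-s_G|\le1/\alpha\le\eps\,s_G/6$. A union bound over the $M+1$ sets $G$ shows that \eqref{eq:close} fails with at most the claimed probability.

\end{document}
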